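\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\epsbar}{\overline{\epsilon}}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\tsig}{\tilde{\sigma}}
\newcommand{\expl}{\mathrm{expl}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\modular}{\mathrm{mod}}
\newcommand{\ssimp}{\mathrm{ss}}
\newcommand{\ur}{\mathrm{ur}}
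\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Weight elimination for generic reducible representations]
{A short proof of weight elimination for generic locally reducible
Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois representations, Serre weights, Kisin modules}
\subjclass[2020]{11F80}

\begin{abstract}
Let $\rhobar$ be a modular mod $p$ Galois representation of a totally real
field, reducible and generic at a place above the odd prime $p$. We give a
short proof of the theorems of Diamond and Savitt that determine the Serre
weights of $\rhobar$ at this place and arrange them in packets. The main step
is an elementary estimate for the differential equation satisfied by the
Frobenius matrix of a Kisin module.
\end{abstract}
\maketitle

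\section*{Introduction}

Fix an odd prime $p$, a totally real field $F$, and a place $v\mid p$ of $F$
with residue field $k$, ramification index $e$ and inertial degree $f$. Let
$\rhobar:G_F\to\GL_2(\Fpbar)$ come from a Hilbert eigenform, and suppose that
its restriction to $G_{F_v}$ is reducible, say
\[
\rhobar_v\simeq\begin{pmatrix}\chi_2&*\\0&\chi_1\end{pmatrix},
\qquad \chi=\chi_2\chi_1^{-1},
\]
with extension class $c\in H^1(G_{F_v},\Fpbar(\chi))$. There are three natural
sets of Serre weights, that is, of irreducible $\Fpbar$-representations of
$\GL_2(k)$:
\begin{itemize}
\item $W^v_\modular(\rhobar)$, the weights at $v$ in which $\rhobar$ is modular;
\item $W_\cris(\rhobar_v)$, the weights of crystalline lifts of $\rhobar_v$;
\item $W_\expl(\rhobar_v)$, the weights of reducible crystalline lifts of
$\rhobar_v$.
\end{itemize}
According to the weight part of Serre's conjecture \cite{BDJ,Schein,BLGG}, the
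first and third sets agree. Under a Taylor--Wiles hypothesis, Gee and Kisin
\cite{GK} showed that the first lies between the other two. The remaining
problem is to eliminate the weights outside $W_\expl(\rhobar_v)$.

Following Diamond and Savitt \cite{DS}, call $\rhobar_v$ \emph{generic} if the
restriction of $\chi$ to inertia is $\prod_i\omega_i^{h_i}$ with
$e\le h_i\le p-1-e$, where the $\omega_i$ are the fundamental characters. Our
purpose is to give a short proof of the two main theorems of \cite{DS}. The
global one is the last assertion of the following.

\begin{ithm}\label{ithm:global}
If $\rhobar$ satisfies the hypotheses of Theorem~\ref{thm:GK} and $\rhobar_v$
is generic, then $W^v_\modular(\rhobar)=W_\expl(\rhobar_v)$. In particular
\[
W_\expl(\rhobar_v)=W^v_\modular(\rhobar)\cap W_\expl(\rhobar_v^\ssimp).
\]
\end{ithm}

The local one describes how the weights vary with $c$. Order
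$A=\{0,\dots,e\}^f$ componentwise. We exclude for the moment the cases where
$\chi^{\pm1}$ is cyclotomic on inertia; Theorem~\ref{thm:local} covers these as
well.

\begin{ithm}\label{ithm:local}
For generic $\rhobar_v$ there are a partition
$W_\expl(\rhobar_v^\ssimp)=\coprod_{a\in A}W_a$ and subspaces
$L_a\subseteq H^1(G_{F_v},\Fpbar(\chi))$ of codimension $\sum_ia_i$, all
independent of $c$, such that a weight in $W_a$ belongs to
$W_\expl(\rhobar_v)$ exactly when $c\in L_a$. For some $b\in A$ one has
$W_\expl(\rhobar_v)=\coprod_{a\le b}W_a$.
\end{ithm}

We know of two earlier routes to these results. Diamond and Savitt classify
extensions of Breuil modules with descent data, find minimal models of each
relevant tame type, and match weights with the Jordan--H\"older factors of
principal series. They then realise local representations globally in order to
compare flat and crystalline extensions. Gee, Liu and Savitt \cite{GLS15} prove
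$W_\cris=W_\expl$ with no genericity hypothesis, which gives all of
Theorem~\ref{ithm:global}. Building on their work, Steinmetz \cite{Ste} extends
Theorem~\ref{ithm:local} to a wider range of $\chi$; see also \cite{BS}. Even
in the generic case, this second route depends on a structure theorem for Kisin
modules. That theorem is proved by studying refined filtrations on Breuil
modules, and rests on the results about $(\varphi,\hat G)$-modules in
\cite{GLS14}. Over an unramified base it now has conceptual proofs by integral
Sen theory \cite{GL} and by prismatic methods \cite{BGK}.

We keep the outline of \cite{GLS12,GLS14,GLS15}: bound the classes that admit a
crystalline lift of a given weight, and compare dimensions with the space of
classes that admit a reducible one. The simplification is that the bound needs
only one fact about a Frobenius matrix $\Phi$ of the Kisin module. This is that
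the reduction of $\Phi$ kills a nonzero \emph{constant} vector modulo $u^r$,
where $r\le p$ is the relevant Hodge--Tate weight. In characteristic zero the
corresponding kernel is a line, whose slope satisfies a first order
differential equation. The maximum principle shows that the coefficients of
this equation are small, so the slope is constant modulo the maximal ideal.
The one exception is an ordinary lift, which is already reducible. This
argument is given in Section~\ref{sec:kisin}. It replaces the structure theorem
and uses only the basic theory in \cite{Kis}.

Section~\ref{sec:weights} defines the packets by a formula, and
Section~\ref{sec:ext} defines the spaces $L_a$ by spans of monomials. When
$\chi$ is cyclotomic a Kisin module does not determine $c$, and \cite{GLS15}
returns to $(\varphi,\hat G)$-modules; we let the uniformiser vary instead.
The theorems are proved in Section~\ref{sec:main}. No Breuil modules, descent
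data, types or $(\varphi,\hat G)$-modules appear, and the proof of
Theorem~\ref{ithm:local} is purely local.

Several ingredients have antecedents. The statement of
Proposition~\ref{prop:shape}(2) is essentially in \cite{GLS15}, and our
contribution is its proof. Treating the Frobenius pullback of Kisin's
connection as an error term is an idea from \cite{LLLM}; see also
\cite{BL,Bar}. Integrality of the connection, of which Lemma~\ref{lem:estimate}
is an elementary case, is known for all weights by deeper methods
\cite{Bar,GL,PY}, and \cite[Prop.~4.21]{PY} is a closely related result in
essentially our range of weights. Monomial descriptions of extension classes
appear in \cite{BS}, and all uniformisers are used at once, for another
purpose, in \cite{EG}. The twisting argument at the end of \S\ref{subsec:proofs}
follows \cite[Prop.~5.2.9]{GLS12}. We do not assume any of these results.

\subsection*{Notation and conventions}
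Let $L/\Q_p$ be a finite extension with residue field $k$, ramification index
$e$ and inertial degree $f$, and let $I_L\subset G_L$ be the inertia group. Our
coefficient field is a finite extension $E/\Q_p$ containing all conjugates of
$L$, with integers $\cO$, uniformiser $\varpi$ and residue field $\F$. We
enlarge it whenever convenient.

Index the embeddings $\sigma_i:k\to\F$ by $i\in\Z/f\Z$, with
$\sigma_{i+1}^p=\sigma_i$. For $\sigma:L\to E$ we write $\sigma\mid i$ if
$\sigma$ induces $\sigma_i$. Let $\omega_i:I_L\to\F^\times$ be the fundamental
character attached to $\sigma_i$, and put $\omega^t=\prod_i\omega_i^{t_i}$ for
$t\in\Z^f$. Then $\omega^t=1$ if and only if $t_i=p\nu_{i-1}-\nu_i$ for some
$\nu\in\Z^f$, which is then unique.

The cyclotomic character $\epsilon$ has all labelled Hodge--Tate weights equal
to $1$. By Lubin--Tate theory, any integers $(w_\sigma)$ are the labelled
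weights of a crystalline character. It is unique up to unramified twist, and
its reduction is $\omega^t$ on $I_L$, where $t_i=\sum_{\sigma\mid i}w_\sigma$.

Every Serre weight has the form
\[
\mu_{m,n}=\bigotimes_i\bigl(\det{}^{m_i}\otimes\Sym^{n_i}k^2\bigr)
\otimes_{k,\sigma_i}\F,\qquad 0\le n_i\le p-1,
\]
and the pair $(\omega^m,n)$ is a complete invariant. We always write
$r_i=n_i+1$. A crystalline representation $\rho:G_L\to\GL_2(\cO)$ has
\emph{weight} $\mu$ if, for some expression $\mu=\mu_{m,n}$ and some embeddings
$\tsig_i\mid i$, its Hodge--Tate weights are $\{m_i,m_i+r_i\}$ at $\tsig_i$ and
$\{0,1\}$ at all other embeddings. This is the meaning of ``weight'' in the
definitions of $W_\cris$ and $W_\expl$.

\section{Kisin modules of rank two}\label{sec:kisin}

\subsection{Review of Kisin modules}\label{subsec:review}
Choose a uniformiser $\pi=\pi_0$ of $L$ and elements $\pi_n$ with
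$\pi_{n+1}^p=\pi_n$. Let $G_\infty$ be the absolute Galois group of
$\bigcup_nL(\pi_n)$, and put $P_i=\prod_{\sigma\mid i}(u-\sigma(\pi))$.

A $\varphi$-module over $\cO[[u]]$ or $\F((u))$ will mean a sum
$M=\bigoplus_{i\in\Z/f\Z}M_i$ of free modules with maps
$\varphi:M_{i-1}\to M_i$ that are linear in the coefficients and semilinear for
$u\mapsto u^p$. The columns of the matrix of $\varphi$ are the images of the
basis vectors. Fontaine \cite{Fon} gives an exact covariant tensor equivalence
$\bM$ from $\F$-representations of $G_\infty$ to $\varphi$-modules over
$\F((u))$ with invertible matrices. In rank one, every $\F[[u]]$-lattice has a
basis with
\[
\varphi(\be_{i-1})\in\F^\times u^{t_i}\be_i .
\]
For a character $\psi$ of $G_L$, the tuples $t$ arising from lattices in
$\bM(\psi^{-1})$ are those with $\psi|_{I_L}=\omega^t$. Two such bases with the
same $t$ differ by constants, since their ratios $g_i$ satisfy
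$g_{i-1}(u^p)\in\F^\times g_i$.

Put $\theta=|p|^{1/e}$, and let $R\subset E[[u]]$ be the ring of series
converging on the closed disc $|u|\le\theta$. A prime on a series or matrix
denotes $d/du$.

\begin{thm}[Kisin]\label{thm:kisin}
Let $\rho:G_L\to\GL_2(\cO)$ be crystalline with labelled Hodge--Tate weights
$\{0,r_\sigma\}$, where $r_\sigma\ge1$. There is a $\varphi$-module $\gM$ of
rank two over $\cO[[u]]$ with the following properties, where $\Phi_i$ is the
matrix of $\varphi:\gM_{i-1}\to\gM_i$ in any choice of bases.
\begin{enumerate}
\item As $\varphi$-modules, $(\gM/\varpi)[1/u]\simeq\bM(\rhobar^\vee)$ and
$(\gM/u)[1/p]\simeq D_\cris(\rho^\vee)$.
\item $\det\Phi_i$ is a unit times
$\prod_{\sigma\mid i}(u-\sigma(\pi))^{r_\sigma}$. For $\sigma\mid i$, the
elementary divisors of $\Phi_i$ over $E[[u-\sigma(\pi)]]$ are $1$ and
$(u-\sigma(\pi))^{r_\sigma}$.
\item There are matrices $C_i\in P_i^{-1}M_2(R)$ such that
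\begin{equation}\label{eq:ode}
\Phi_i'+C_i\Phi_i=\Phi_i\Gamma_i,\qquad\text{where }
\Gamma_i=pu^{p-1}C_{i-1}(u^p).
\end{equation}
\end{enumerate}
\end{thm}

This is \cite[Lem.~1.2.2, Thm.~1.2.15, Cor.~1.3.15, Prop.~2.1.5,
Lem.~2.1.15]{Kis}, written in matrices. The coefficients act by functoriality,
and $\gM_i$ is free over the regular ring $\cO[[u]]$ because it is finite free
over $\Z_p[[u]]$. To read off (3), put $P=(P_i)_i$ and
$\lambda=\prod_{n\ge0}\varphi^n(P/P(0))$. Kisin's operator $N_\nabla$ is defined
on the open unit disc, lies over $-u\lambda\,d/du$, and satisfies
$N_\nabla\varphi=(pP/P(0))\varphi N_\nabla$. It vanishes modulo $u$ since $\rho$
is crystalline. Thus $\nabla=-(u\lambda)^{-1}N_\nabla$ satisfies
$\nabla\varphi=pu^{p-1}\varphi\nabla$. We take $C_i$ to be its matrix on
$\gM_i$, noting that $\lambda/P$ is invertible on $|u|\le\theta$.

For the rest of this section, let $\rho$ be crystalline of weight $\mu_{m,n}$
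with $m=0$, and suppose that $\rhobar$ has a subcharacter $\chi_2$ with
quotient $\chi_1$. Intersecting $\gM/\varpi$ with
$\bM(\chi_1^{-1})\subset\bM(\rhobar^\vee)$, we find bases in which
\begin{equation}\label{eq:triangular}
\overline\Phi_i=\begin{pmatrix}\alpha_iu^{t_i}&x_i\\0&\beta_iu^{s_i}
\end{pmatrix},\qquad \alpha_i,\beta_i\in\F^\times,\quad x_i\in\F[[u]].
\end{equation}
Here $s_i,t_i\ge0$, and
\begin{equation}\label{eq:st}
s_i+t_i=r_i+e-1,\qquad \chi_1|_{I_L}=\omega^t,\qquad \chi_2|_{I_L}=\omega^s.
\end{equation}

\subsection{An estimate for the connection}
Give $R$ the supremum norm, so that $\|\sum a_ju^j\|=\max_j|a_j|\theta^j$. The
norm of a matrix is the largest norm of its entries. The function
$z_i=u-\tsig_i(\pi)$ is another coordinate on the same disc, so the same
formula computes the norm from the expansion in powers of $z_i$. Elements of
$\cO[[u]]=\cO[[z_i]]$ have norm at most $1$.

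\begin{lem}\label{lem:estimate}
If neither of the tuples $s,t$ is zero, then $\|\Gamma_i\|\le\theta^{p-1}$ for
all $i$.
\end{lem}

\begin{proof}
Put $B_i=P_iC_i$, $N=\max_i\|B_i\|$ and $\kappa_i=p/P_{i-1}(0)\in\cO^\times$.
We have
\[
\Gamma_i=\kappa_iu^{p-1}B_{i-1}(u^p)
\prod_{\sigma\mid i-1}\bigl(1-u^p/\sigma(\pi)\bigr)^{-1}.
\]
Since $\|u^p/\sigma(\pi)\|\le\theta$ and
$\|B_{i-1}(u^p)-B_{i-1}(0)\|\le\theta N$, it follows that
\begin{equation}\label{eq:gamma}
\|\Gamma_i-\kappa_iu^{p-1}B_{i-1}(0)\|\le\theta^pN .
\end{equation}
It is therefore enough to show that $N\le1$. Suppose that $N>1$, and write
$X\approx Y$ when $\|X-Y\|<N$.

By Theorem~\ref{thm:kisin}(2), the matrix $\Psi_i=z_i^{n_i}P_i\Phi_i^{-1}$ is a
unit times the adjugate of $\Phi_i$, so it has entries in $\cO[[u]]$.
Multiplying \eqref{eq:ode} on the right by $\Psi_i$ gives
\begin{equation}\label{eq:B}
z_i^{n_i}B_i=\Phi_i\Gamma_i\Psi_i-\Phi_i'\Psi_i .
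\end{equation}
The matrices $\Phi_i$ and $\Psi_i$ are within $\theta$ of their values at
$u=0$. By \eqref{eq:gamma}, the first term on the right is therefore within
$\theta^pN$ of $\kappa_iu^{p-1}\Phi_i(0)B_{i-1}(0)\Psi_i(0)$. The second term
has entries in $\cO[[u]]$.

Let $Q_i:R\to R$ be division by $z_i^{n_i}$ with the remainder discarded. This
map is $E$-linear, preserves $\cO[[u]]$, and multiplies norms by at most
$\theta^{-n_i}\le\theta^{1-p}$. Applying it to \eqref{eq:B}, we get
\[
B_i\approx\kappa_iQ_i(u^{p-1})\,\Phi_i(0)B_{i-1}(0)\Psi_i(0).
\]
This relation persists on setting $u=0$, so it can be iterated. After $2f$
steps,
\[
B_i\approx\Phi_i(0)\Phi_{i-1}(0)\cdots\Phi_{i-2f+1}(0)\,Y_i
\qquad\text{with }\|Y_i\|\le N.
\]
As $s,t\ne0$, a product of $f$ consecutive matrices $\overline\Phi_j(0)$ is
strictly upper triangular. Hence the displayed product of $2f$ matrices is
divisible by $\varpi$. Thus $\|B_i\|<N$ for every $i$, a contradiction.
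\end{proof}

\subsection{The shape of the reduction}

\begin{prop}\label{prop:shape}\leavevmode
\begin{enumerate}
\item If $t=0$, then $\rho$ has an unramified quotient of rank one.
\item If $t\ne0$, then for every $i$ with $t_i<r_i$ we have $s_i\ge r_i$ and
\[
x_i\in\F u^{t_i}+u^{r_i}\F[[u]].
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here all $s_i$ are positive, so $\varphi^f$ has exactly one unit eigenvalue
on each $\gM_i/u$. The slope zero part of $D_\cris(\rho^\vee)$ therefore has
rank one. Its filtration jumps are nonnegative, and by weak admissibility their
sum is at most zero. So they all vanish, and this submodule corresponds to an
unramified line in $\rho^\vee[1/p]$.

(2) If $s=0$ then $t_i\ge r_i$ for all $i$, and there is nothing to prove.
Otherwise Lemma~\ref{lem:estimate} applies. Fix $i$ with $t_i<r_i$, and drop it
from the notation. By Theorem~\ref{thm:kisin}(2) there is a column
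$\xi\in E[[z]]^2$, nonzero modulo $z$, with $\Phi\xi\equiv0\pmod{z^r}$. Scale it
so that one entry is $1$ and the other is $g=\sum g_jz^j$ with $g_0\in\cO$.
Since $C$ has at most a simple pole at $z=0$, equation \eqref{eq:ode} gives
\[
\Phi(\xi'+\Gamma\xi)=(\Phi\xi)'+C\Phi\xi\equiv0\pmod{z^{r-1}}.
\]
Hence $z^{2r-1}$ divides $\det\Phi\cdot\det(\xi,\xi'+\Gamma\xi)$. Now $\det\Phi$
vanishes to order exactly $r$, and $\det(\xi,\xi')=\pm g'$, so
\[
g'\equiv\pm\det(\xi,\Gamma\xi)\pmod{z^{r-1}}.
\]
By Lemma~\ref{lem:estimate}, the coefficients of $1,z,\dots,z^{p-2}$ in $\Gamma$
lie in $\varpi M_2(\cO)$. For $1\le j<r$, comparing coefficients of $z^{j-1}$
thus expresses $jg_j$ as a polynomial in $g_0,\dots,g_{j-1}$ with coefficients
in $\varpi\cO$. As $j<p$, induction gives $g_1,\dots,g_{r-1}\in\varpi\cO$.

Truncating $\xi$ modulo $z^r$ and reducing modulo $\varpi$, we obtain a nonzero
column $(y_1,y_2)^{\mathsf T}\in\F^2$ that is killed by $\overline\Phi$ modulo
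$u^r$. Since $t<r$, we have $y_2\ne0$. The two rows of \eqref{eq:triangular}
now give the two assertions.
\end{proof}

\section{Weights and packets}\label{sec:weights}

From now on we fix characters $\chi_1,\chi_2:G_L\to\F^\times$, put
$\chi=\chi_2\chi_1^{-1}$, and impose the genericity hypothesis
\begin{equation}\label{eq:generic}
\chi|_{I_L}=\omega^h,\qquad e\le h_i\le p-1-e .
\end{equation}
The tuple $h$ is then unique, and $\chi$ is ramified.

\begin{defn}
A \emph{label} of $\mu=\mu_{m,n}$ is a pair
$(\eta,\delta)\in\{0,1\}^f\times\{0,\dots,e-1\}^f$ such that
$\chi_1|_{I_L}=\omega^{m+t}$ and $\chi_2|_{I_L}=\omega^{m+s}$, where
\[
t_i=\delta_i+\eta_ir_i,\qquad s_i=r_i+e-1-t_i .
\]
We let $W'$ be the set of weights that have a label.
\end{defn}

Given a label, we have $\omega^{h+t-s}=1$, so there are unique integers $\nu_i$
with
\begin{equation}\label{eq:nu}
p\nu_{i-1}-\nu_i=h_i+t_i-s_i .
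\end{equation}
The following enumeration corresponds to the one in \cite[\S3.2]{DS}.

\begin{lem}\label{lem:labels}
Each weight in $W'$ has exactly one label. The set $W'$ consists of:
\begin{enumerate}
\item for each pair $(\eta,\delta)$, one weight $\mu(\eta,\delta)$ with that
label and with $\nu_i=\eta_{i+1}$ and $r_i<p$ for all $i$;
\item if all $h_i=e$, one weight $\mu^+$ with $t=0$ and all $r_i=p$;
\item if all $h_i=p-1-e$, one weight $\mu^-$ with $s=0$, all $r_i=p$ and all
$\nu_i=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q_i=h_i-e+1+2\delta_i$, which lies in $[1,p-2]$. Then \eqref{eq:nu} reads
\[
p\nu_{i-1}-\nu_i=
\begin{cases}
q_i-r_i\in[1-p,\,p-3]&\text{if }\eta_i=0,\\
q_i+r_i\in[2,\,2p-2]&\text{if }\eta_i=1.
\end{cases}
\]
A weight with label $(\eta,\delta)$ amounts to an integer solution $(r,\nu)$
with $1\le r_i\le p$, since $\omega^m$ is then determined. Considering the
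largest and smallest $\nu_i$ shows that $-1\le\nu_i\le2$.

If $\nu_{i-1}=-1$, then $\nu_i=-1$. In this case all $\nu_i$ equal $-1$, which
forces $\eta_i=0$, $q_i=1$ and $r_i=p$ for all $i$. This is case (2). In the
same way, if some $\nu_i$ equals $2$ then all do, and $\eta_i=1$, $q_i=p-2$,
$r_i=p$. This is case (3). Otherwise $\nu\in\{0,1\}^f$. The left side is then at
most $0$ if $\nu_{i-1}=0$ and at least $p-1$ if $\nu_{i-1}=1$. Hence
$\nu_{i-1}=\eta_i$, and
\begin{equation}\label{eq:r}
r_i=q_i+\eta_{i+1}\ \text{ if }\eta_i=0,\qquad
r_i=p-q_i-\eta_{i+1}\ \text{ if }\eta_i=1 .
\end{equation}
These values lie in $[1,p-1]$ for every $(\eta,\delta)$, and we have case (1).

It remains to recover the label from the weight. In case (1), we have
$t_i=\delta_i<e$ if $\eta_i=0$, whereas for $\eta_i=1$
\[
t_i=(p-h_i)+(e-1-\delta_i)-\eta_{i+1}\in[e,\,p-1-\eta_{i+1}].
\]
So the $t_i$ lie in $[0,p-1]$ and are not all $p-1$. They are therefore
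determined by $\omega^t=\omega^{-m}\chi_1|_{I_L}$, and they determine $\eta$ and
then $\delta$. Finally $\mu^+\ne\mu^-$, because $\omega^m$ is $\chi_1|_{I_L}$ for
the first and $\chi_2|_{I_L}$ for the second.
\end{proof}

\begin{defn}
For $a\in A=\{0,\dots,e\}^f$, let $W'_a$ be the set of weights whose label
satisfies
\[
a_i=\delta_i+\eta_{i+1}\quad\text{for all }i .
\]
Put $W_a=W'_a\smallsetminus\{\mu^+,\mu^-\}$ and $\ell(a)=\sum_i(e-a_i)$.
\end{defn}

The sets $W'_a$ partition $W'$, and $W_a$ has $2^{\#\{i\,:\,0<a_i<e\}}$
elements. A weight lies in $W'_0$ if and only if $t=0$.

\section{Spaces of extensions}\label{sec:ext}

Put $H=H^1(G_L,\F(\chi))$. As $\chi\ne1$, this has dimension $ef$ unless
$\chi=\epsbar$, in which case $H=L^\times\otimes\F$ has dimension $ef+1$.

\subsection{Restriction to $G_\infty$}
The next lemma is well known (cf.\ \cite[\S5.4]{GLS15}).

\begin{lem}\label{lem:res}
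The map $H\to H^1(G_\infty,\F(\chi))$ is injective unless $\chi=\epsbar$, when
its kernel is spanned by the Kummer class of $\pi$.
\end{lem}

\begin{proof}
The extension $K/L$ cut out by $\chi$ and $\epsbar$ has degree prime to $p$, so
$H$ is the space of $\Gal(K/L)$-invariants in
$K^\times\otimes\F(\chi\epsbar^{-1})$. Put $K_n=K(\pi_n)$. If $y\in K^\times$ is
a $p$th power in $K_{n+1}$, then $y\in\pi_n^j(K_n^\times)^p$ for some $j$, by
Kummer theory. When $n\ge1$, the valuation of $y$ in $K_n$ is divisible by $p$
and that of $\pi_n$ is not, so $y$ is already a $p$th power in $K_n$.
Descending to $n=0$, we see that the kernel of restriction lies in the line
spanned by $\pi$. This line consists of invariants only when $\chi=\epsbar$,
and then it does restrict to zero.
\end{proof}

Let $M=\bM(\chi)$, and choose a basis with
$\varphi(\be_{i-1})\in\F^\times u^{-h_i}\be_i$. An extension of the trivial
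$\varphi$-module by $M$ is classified by applying $\varphi-1$ to a lift of $1$.
This identifies $H^1(G_\infty,\F(\chi))$ with $M/(\varphi-1)M$. Let $X_{i,j}$ be
the class of $u^{-j}\be_i$.

\begin{lem}\label{lem:monomials}\leavevmode
\begin{enumerate}
\item The submodule $M^+=\bigoplus_iu\F[[u]]\be_i$ lies in $(\varphi-1)M$.
\item $X_{i,h_i}$ is a multiple of $X_{i-1,0}$.
\item The classes $X_{i,j}$ with $i\in\Z/f\Z$ and $0\le j<e$ are linearly
independent.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\ge1$ we have $pj-h_i>j$. So $\varphi$ is a topologically nilpotent
endomorphism of $M^+$, which gives (1). For (2), apply $\varphi-1$ to
$\be_{i-1}$. For (3), suppose that $(\varphi-1)y$ is a nonzero combination of
the $u^{-j}\be_i$ with $0\le j<e$. Then $y\notin M^+$. Choose a monomial
$u^{-l}\be_{i-1}$ occurring in $y$ with $l\ge0$ as large as possible. The
monomial $u^{-pl-h_i}\be_i$ then occurs in $(\varphi-1)y$, which is impossible
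because $pl+h_i\ge e$.
\end{proof}

\begin{defn}
Let $V_a$ be the span of the $X_{i,j}$ with $0\le j<e-a_i$. For $a\ne0$ put
\[
L_a=\{\,c\in H:\ c|_{G_\infty}\in V_a\text{ for every choice of }
(\pi_n)_{n\ge0}\,\}.
\]
Put $L_0=H$ if $\chi\ne\epsbar$, and $L_0=\cO_L^\times\otimes\F$ if
$\chi=\epsbar$. Classes outside $L_0$ are called \emph{tr\`es ramifi\'ees}.
\end{defn}

These definitions commute with enlarging $\F$.

\begin{lem}\label{lem:upper}
$\dim L_a\le\ell(a)$.
\end{lem}

\begin{proof}
This is clear for $a=0$, and follows from Lemma~\ref{lem:res} if
$\chi\ne\epsbar$. Suppose that $\chi=\epsbar$ and $a\ne0$. For each choice of
$(\pi_n)$, the preimage of $V_a$ in $H$ contains $\pi$ and has dimension at most
$\ell(a)+1\le ef$. If $\dim L_a>\ell(a)$, all these preimages equal $L_a$. Then
$L_a$ is a proper subspace of $H$ containing every uniformiser. This is absurd,
since the uniformisers generate $L^\times$.
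\end{proof}

\subsection{Crystalline extensions}
By a \emph{pair of weight $\mu$} we mean crystalline lifts $\tchi_1,\tchi_2$ of
$\chi_1,\chi_2$ such that $\tchi_1\oplus\tchi_2$ has weight $\mu$. Let
$L_\cris(\tchi_1,\tchi_2)\subseteq H$ consist of the reductions of the
crystalline classes in $H^1(G_L,\cO(\tchi_2\tchi_1^{-1}))$. Each of its elements
has a reducible crystalline lift of weight $\mu$.

\begin{lem}\label{lem:lower}
If $\mu\in W'_a$, then pairs of weight $\mu$ exist, and each of them satisfies
$\dim L_\cris(\tchi_1,\tchi_2)=\ell(a)$.
\end{lem}

\begin{proof}
Given a pair, let $\eta_i$ be $1$ or $0$ according as $\tchi_1$ has the larger
or the smaller Hodge--Tate weight at $\tsig_i$. Let $\delta_i$ count the other
$\sigma\mid i$ at which $\tchi_1$ has the larger weight. By the description of
crystalline characters, $(\eta,\delta)$ is a label of $\mu$, and every label
arises in this way.

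The character $\tchi=\tchi_2\tchi_1^{-1}$ is nontrivial and has
$\sum_i(e-\delta_i-\eta_i)=\ell(a)$ positive labelled weights. This number is
the dimension of $H^1_f(G_L,E(\tchi))$, by \cite[Cor.~3.8.4]{BK}. Since
$\chi\ne1$, the module $H^1(G_L,\cO(\tchi))$ is free. Its reduction modulo
$\varpi$ injects into $H$, and the crystalline classes form a saturated
submodule of rank $\ell(a)$. The lemma follows.
\end{proof}

\section{The main results}\label{sec:main}

\subsection{The global setting}
We use the setting and normalisations of \cite[\S4.1]{DS}. Thus
$\rhobar:G_F\to\GL_2(\F)$ is modular and $L=F_v$. We fix a quaternion algebra
over $F$ that is split above $p$ and at $d\le1$ infinite places. At each finite
place where it ramifies, $\rhobar$ is assumed to be irreducible or a twist of
an extension of $1$ by $\epsbar$. Let $S(U)$ be the Hecke eigenspace for
$\rhobar$ in $H^d(X_U,\F)$, where $X_U$ is the Shimura variety of level $U$.
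Then $W^v_\modular(\rhobar)$ is the set of weights that embed in $S(U_vU^v)$ for
some $U^v$, where $U_v=\ker(\GL_2(\cO_L)\to\GL_2(k))$. Our only global input is
the following.

\begin{thm}[Gee--Kisin]\label{thm:GK}
Assume that $\rhobar|_{G_{F(\zeta_p)}}$ is irreducible and, when $p=5$, that its
projective image is not $A_5$. Then
\[
W_\expl(\rhobar_v)\subseteq W^v_\modular(\rhobar)\subseteq W_\cris(\rhobar_v).
\]
\end{thm}

Indeed, Gee and Kisin define local sets $W^{\mathrm{BT}}$ and show that
$W_\expl\subseteq W^{\mathrm{BT}}\subseteq W_\cris$. By \cite[Thm.~B]{GK},
$\rhobar$ is modular of weight $\bigotimes_{w\mid p}\mu_w$ exactly when
$\mu_w\in W^{\mathrm{BT}}(\rhobar_w)$ for all $w$. The set
$W^v_\modular(\rhobar)$ consists of the factors $\mu_v$ of these weights. To see
this, shrink $U^v$ and take an irreducible subrepresentation of
$\Hom_{\GL_2(k)}(\mu,S(U))$ under $\prod_{w\mid p,\,w\ne v}\GL_2(\cO_{F_w})$.

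\begin{rem}
The published version of \cite{GK} also quotes \cite{GLS15} to turn these
inclusions into equalities. We do not use that. The inclusions are independent
of \cite{DS} and \cite{GLS15}, and are the starting point of the latter (see
\cite[\S1]{GLS15}).
\end{rem}

\subsection{The local setting}
Now let $\rhobar:G_L\to\GL_2(\F)$ be the extension of $\chi_1$ by $\chi_2$ with
class $c\in H$, still under the hypothesis \eqref{eq:generic}. Since
$\chi_1\ne\chi_2$, the isomorphism class of $\rhobar$ determines $c$ up to a
nonzero scalar.

\begin{thm}\label{thm:elimination}
$W_\cris(\rhobar)=W_\expl(\rhobar)\subseteq W'=W_\expl(\rhobar^\ssimp)$.
\end{thm}

\begin{thm}\label{thm:local}\leavevmode
\begin{enumerate}
\item Let $\mu\in W'_a$ with $\mu\ne\mu^+$. Then
$L_\cris(\tchi_1,\tchi_2)=L_a$ for every pair of weight $\mu$, and
$\mu\in W_\expl(\rhobar)$ if and only if $c\in L_a$. When $\mu^+$ exists, it
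always lies in $W_\expl(\rhobar)$.
\item $\dim L_a=\ell(a)$ and $L_a\cap L_{a'}=L_{\max(a,a')}$.
\item If $c$ is tr\`es ramifi\'ee, then $W_\expl(\rhobar)=\{\mu^+\}$. Otherwise
$W_\expl(\rhobar)=\coprod_{a\le b}W'_a$ for some $b\in A$. Every $b$ occurs for
some $c$, if $\F$ is large enough.
\end{enumerate}
\end{thm}

Theorem~\ref{ithm:global} is immediate from Theorems~\ref{thm:GK}
and~\ref{thm:elimination}. Theorem~\ref{ithm:local} is the case of
Theorem~\ref{thm:local} in which neither $\mu^+$ nor $\mu^-$ exists.

\begin{rem}
Our $\mu(\eta,\delta)$ is the weight that \cite{DS} indexes by the set
$\{i:\eta_i=0\}$ and the tuple $\delta+\eta$. Under this dictionary our formula
for $a$ becomes the one in \cite[\S3.2]{DS}, so the packets are the same. The
spaces $L_a$ are then the same too, being characterised by
Theorem~\ref{thm:local}(1). Their original descriptions by types and Breuil
modules play no part here.
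\end{rem}

\subsection{The proofs}\label{subsec:proofs}

\begin{prop}\label{prop:bound}
If $\rhobar$ has a crystalline lift $\rho$ of weight $\mu$, then $\mu\in W'_a$
for some $a$. If $a\ne0$, then $c\in L_a$. If $a=0$, then
$c\in L_\cris(\tchi_1,\tchi_2)$ for some pair of weight $\mu$.
\end{prop}

\begin{proof}
Twisting by a crystalline character, we may assume that $m=0$. Make any choice
of $(\pi_n)$, and use the notation of \eqref{eq:triangular}.

Suppose that $t=0$. Then $(0,0)$ is a label by \eqref{eq:st}, so $\mu\in W'_0$.
By Proposition~\ref{prop:shape}(1), $\rho$ is an extension of an unramified
character $\tchi_1$ by a character $\tchi_2$. Since $\chi_1$ is unramified and
$\chi_2$ is not, these form a pair of weight $\mu$, and
$c\in L_\cris(\tchi_1,\tchi_2)$.

Suppose that $t\ne0$. Put $\eta_i=1$ if $t_i\ge r_i$ and $\eta_i=0$ otherwise,
and put $\delta_i=t_i-\eta_ir_i\ge0$. By \eqref{eq:st} and
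Proposition~\ref{prop:shape}(2),
\begin{equation}\label{eq:delta}
e-1-\delta_i=s_i-(1-\eta_i)r_i\ge0 .
\end{equation}
So $(\eta,\delta)$ is a label of $\mu$, and $\mu\in W'_a$ with $a\ne0$. By the
uniqueness of labels, $t$ and $a$ do not depend on $(\pi_n)$. It remains to
show that $c|_{G_\infty}\in V_a$.

Up to a nonzero scalar, $c|_{G_\infty}$ is the class of
$\bM(\rhobar^\vee\otimes\chi_2)$, an extension of the trivial module by $M$
whose Frobenius matrices are $\beta_i^{-1}u^{-s_i}\overline\Phi_i$. Its first
basis vectors form a basis of $M$ with exponents $t-s$. By \eqref{eq:nu} the
same is true of the vectors $u^{\nu_i}\be_i$, so the two bases differ by
constants (\S\ref{subsec:review}). Hence $c|_{G_\infty}$ is a linear combination
of the classes of
\[
u^{\nu_i-s_i}x_i\be_i .
\]
If $\mu=\mu^-$, then $\nu_i-s_i=2$, and these classes vanish by
Lemma~\ref{lem:monomials}(1). Otherwise $\nu_i=\eta_{i+1}$ by
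Lemma~\ref{lem:labels}, and \eqref{eq:delta} gives
\[
\nu_i-s_i+(1-\eta_i)r_i=-(e-1-a_i).
\]
So the part of $x_i$ divisible by $u^{(1-\eta_i)r_i}$ contributes an element of
$V_a$. By Proposition~\ref{prop:shape}(2), all that is left is a scalar
multiple of $u^{t_i}$ when $\eta_i=0$. In that case $\nu_{i-1}=0$, so
$\nu_i-s_i+t_i=-h_i$ by \eqref{eq:nu}. The contribution is a multiple of
$X_{i,h_i}$, hence of $X_{i-1,0}$. This lies in $V_a$ because
$a_{i-1}=\delta_{i-1}<e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elimination}]
Take any pair of weight $\mu\in W'_a$ with $a\ne0$. Applying
Proposition~\ref{prop:bound} to the crystalline extensions of $\tchi_1$ by
$\tchi_2$ gives $L_\cris(\tchi_1,\tchi_2)\subseteq L_a$. By
Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\begin{equation}\label{eq:equal}
L_\cris(\tchi_1,\tchi_2)=L_a\qquad(a\ne0).
\end{equation}
Now let $\mu\in W_\cris(\rhobar)$. Proposition~\ref{prop:bound} and
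\eqref{eq:equal} show that $\mu\in W'$ and that
$c\in L_\cris(\tchi_1,\tchi_2)$ for some pair of weight $\mu$. Thus
$\mu\in W_\expl(\rhobar)$. The reverse inclusion is trivial. For
$\rhobar^\ssimp$, every weight in $W'$ occurs, since we may use the lifts
$\tchi_1\oplus\tchi_2$.
\end{proof}

This completes the proof of Theorem~\ref{ithm:global}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We first check three facts about $L_0$:
\begin{enumerate}
\item[(a)] $L_\cris(\tchi_1,\tchi_2)=L_0$ for every pair of weight $\mu(0,0)$;
\item[(b)] $L_a\subseteq L_0$ for all $a$;
\item[(c)] if $\mu^+$ exists, then $\mu^+\in W_\expl(\rhobar)$.
\end{enumerate}
If $\chi\ne\epsbar$, all three follow from Lemma~\ref{lem:lower}, because
$L_0=H$ has dimension $\ell(0)$.

Suppose that $\chi=\epsbar$. Tate duality pairs $H$ perfectly with
$\Hom(G_L,\F)$. Fix a Frobenius element of $G_L$, and let $\ur$ be the
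unramified homomorphism sending it to $1$. Then $L_0=\ur^\perp$. Given a pair,
put $\psi=\epsilon\tchi_1\tchi_2^{-1}$, which has trivial reduction. If
$\psi\ne1$, let $j$ be maximal with $\psi\equiv1\pmod{\varpi^j}$. The cocycle
$(\psi-1)/\varpi^j$ reduces to a nonzero homomorphism $\partial\psi:G_L\to\F$.
Its class in $H^1(G_L,\cO(\psi))$ is torsion, so it pairs to zero with
$H^1(G_L,\cO(\tchi_2\tchi_1^{-1}))$ in $H^2(G_L,\cO(\epsilon))\simeq\cO$. Thus
\begin{equation}\label{eq:perp}
L_\cris(\tchi_1,\tchi_2)\subseteq(\partial\psi)^\perp ,
\end{equation}
with equality for weights in $W'_0$, where both sides have dimension $ef$.

For $\mu(0,0)$ all $r_i$ equal $1$, by \eqref{eq:r}, so $\psi$ is unramified.
Then (a) follows from \eqref{eq:perp} if $\psi\ne1$. If $\psi=1$, it holds
because the crystalline Kummer classes are spanned by those of units
\cite[Ex.~3.9]{BK}.

Next take a pair of any weight in $W'$. After a ramified extension of $E$ we
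have $\psi\equiv1\pmod{\varpi^2}$. Multiplying $\tchi_1$ by the unramified
character with value $1+\varpi$ on Frobenius makes $\partial\psi=\ur$. In view
of \eqref{eq:equal} and \eqref{eq:perp}, this proves (b), and also (c) when
$c\in L_0$.

Finally let $c\notin L_0$, and take a pair of weight $\mu^+$. Then $\psi$ has a
nonzero Hodge--Tate weight, and after an unramified twist it is trivial on our
Frobenius element. So $\partial\psi$ and $\ur$ are linearly independent. A
further twist with value $1+y\varpi^j$ on Frobenius replaces $\partial\psi$ by
$\partial\psi+\bar y\cdot\ur$. As $c$ is not orthogonal to $\ur$, some
$y\in\cO$ makes this orthogonal to $c$. Now (c) follows from the equality in
\eqref{eq:perp}.

Part (1) of the theorem follows from Proposition~\ref{prop:bound},
\eqref{eq:equal}, (a) and (c). The dimension formula in (2) then follows from
Lemma~\ref{lem:lower}. By Lemma~\ref{lem:monomials}(3) we have
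$V_a\cap V_{a'}=V_{\max(a,a')}$. This gives the intersection formula when
$a,a'\ne0$, and (b) gives the remaining case.

By (2), the set $\{a:c\in L_a\}$ is closed under maxima and under passing to
smaller elements. It is empty if $c\notin L_0$, and otherwise has the form
$\{a:a\le b\}$. Together with (1), this describes $W_\expl(\rhobar)$. Every $b$
occurs, because for large $\F$ the space $L_b$ is not the union of its proper
subspaces $L_a$ with $a>b$.
\end{proof}

\section{A remark on the role of genericity}

Section~\ref{sec:kisin} makes no assumption on $\chi$ or on $e$. Genericity is
what makes labels unique and keeps the monomial relations in
Lemma~\ref{lem:monomials} so simple. Without it a weight can have several
labels: for $L=\Q_p$ and $\chi_1=\chi_2=1$, the weight $\mu_{0,p-2}$ has two.
One must then compare the spaces of extensions belonging to different labels,
as is done in \cite[\S5]{GLS15}. We have not tried to simplify that comparison,
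which the theorems of \cite{DS} do not require.

\begin{thebibliography}{99}

\bibitem{BLGG} T.~Barnet-Lamb, T.~Gee and D.~Geraghty, \emph{Serre weights for
rank two unitary groups}, Math. Ann. \textbf{356} (2013).

\bibitem{Bar} R.~Bartlett, \emph{Cycle relations in the affine Grassmannian and
applications to Breuil--M\'ezard for $G$-crystalline representations},
preprint.

\bibitem{BS} R.~Bartlett and M.~F.~A. Steinmetz, \emph{Explicit Serre weights
for $\GL_2$ via Kummer theory}, arXiv:2207.00402.

\bibitem{BL} J.~Bergdall and B.~Levin, \emph{Reductions of some two-dimensional
crystalline representations via Kisin modules}, arXiv:1908.09036.

\bibitem{BGK} B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of
crystalline Galois representations via $\mu_p$-equivariance},
arXiv:2607.08660.

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of
motives}, The Grothendieck Festschrift I, Progr. Math. \textbf{86},
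Birkh\"auser, 1990.

\bibitem{BDJ} K.~Buzzard, F.~Diamond and F.~Jarvis, \emph{On Serre's conjecture
for mod $\ell$ Galois representations over totally real fields}, Duke Math. J.
\textbf{155} (2010).

\bibitem{DS} F.~Diamond and D.~Savitt, \emph{Serre weights for locally
reducible two-dimensional Galois representations}, J. Inst. Math. Jussieu
\textbf{14} (2015); arXiv:1304.7649.

\bibitem{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale
$(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of
Math. Stud. \textbf{215}, Princeton, 2023.

\bibitem{Fon} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps
locaux I}, The Grothendieck Festschrift II, Progr. Math. \textbf{87},
Birkh\"auser, 1990.

\bibitem{GL} H.~Gao and T.~Liu, \emph{Integral filtered Sen theory and
applications}, arXiv:2411.11084.

\bibitem{GK} T.~Gee and M.~Kisin, \emph{The Breuil--M\'ezard conjecture for
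potentially Barsotti--Tate representations}, Forum Math. Pi \textbf{2} (2014);
arXiv:1208.3179.

\bibitem{GLS12} T.~Gee, T.~Liu and D.~Savitt, \emph{Crystalline extensions and
the weight part of Serre's conjecture}, Algebra Number Theory \textbf{6}
(2012).

\bibitem{GLS14} T.~Gee, T.~Liu and D.~Savitt, \emph{The
Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc.
\textbf{27} (2014).

\bibitem{GLS15} T.~Gee, T.~Liu and D.~Savitt, \emph{The weight part of Serre's
conjecture for $\GL(2)$}, Forum Math. Pi \textbf{3} (2015); arXiv:1309.0527.

\bibitem{Kis} M.~Kisin, \emph{Crystalline representations and $F$-crystals},
Algebraic geometry and number theory, Progr. Math. \textbf{253},
Birkh\"auser, 2006.

\bibitem{LLLM} D.~Le, B.~V. Le~Hung, B.~Levin and S.~Morra, \emph{Potentially
crystalline deformation rings and Serre weight conjectures: shapes and
shadows}, Invent. Math. \textbf{212} (2018).

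\bibitem{PY} D.~Pham and S.~Yin, \emph{On some new cases of the
Breuil--M\'ezard conjecture for $\check G$-crystalline representations},
arXiv:2612.15926.

\bibitem{Schein} M.~M. Schein, \emph{Weights in Serre's conjecture for Hilbert
modular forms: the ramified case}, Israel J. Math. \textbf{166} (2008).

\bibitem{Ste} M.~F.~A. Steinmetz, \emph{Packets of Serre weights for generic
locally reducible two-dimensional Galois representations}, arXiv:2301.09720.

\end{thebibliography}
\end{document}
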